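\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fso{\mathfrak{so}}
\def\ba{\mathbf{a}}
\def\bd{\mathbf{d}}
\def\be{\mathbf{e}}
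\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\title[Singular vector tuples beyond the boundary format]{On some conjectures on singular vector tuples beyond the boundary format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjectures of Turatti and Ventura which list the formats, one step beyond the boundary format, where the singular vector tuples of a general tensor fail to span its critical space. The defect is given by a closed formula, valid for partially symmetric tensors too. We obtain it by projecting away the largest factor and combining a Koszul resolution with a Lefschetz property of Cohen--Macaulay domains. The same resolution shows that, in every format beyond the boundary, a general tensor of order at least three is determined up to a scalar by its singular vector tuples.
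\end{abstract}

\maketitle

\section{Introduction}

Singular vector tuples were introduced in \cite{Lim} as the analogue for tensors of the pairs of singular vectors of a matrix. They describe the critical points of the distance from a tensor $T$ to the variety of tensors of rank one, and so they govern the problem of best rank one approximation. In \cite{FO} they were realised as the zeros of a section of a homogeneous vector bundle on a product of projective spaces, and their number for a general $T$ was computed.

For a general matrix, the singular value decomposition also describes the linear span of these critical points. The natural candidate for the span in the case of a tensor is the \emph{critical space} $H_T$ of \cite{OP,DOT}, which is the normal space at $T$ to its orbit under the orthogonal groups of the factors (see \cite{Ott}). The span $\langle Z_T\rangle$ of the singular vector tuples is always contained in $H_T$, and one would like to know when the two spaces agree.

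The known answers depend on a triangle inequality. Consider tensors of format $(n_1+1,\dots,n_k+1,m)$, with $k\geq 2$ and the largest dimension written last, and put $n=n_1+\dots+n_k$. The format with $m=n+1$ is called the \emph{boundary format}. If $m\leq n+1$ and $T$ is general, then $\langle Z_T\rangle=H_T$ by \cite{DOT}, and $T$ is determined up to a scalar by its singular vector tuples by \cite{Tur}. Both results are proved by a Koszul complex and Bott's formula, and the inequality is needed for the relevant cohomology groups to vanish.
\medskip

Beyond the boundary format the equality $\langle Z_T\rangle=H_T$ may fail, as was noticed in \cite{DOT} for the format $(2,2,4)$. Some special formats of order three and the formats $(2,\dots,2,m)$ were investigated in \cite{ST}. Recently, Turatti and Ventura \cite{TV} studied all formats with $m=n+2$. They expressed the problem in terms of a linear map $\alpha_T$, and they conjectured \cite[Conjecture 7.1]{TV} that its rank is the smaller of the two numbers
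\begin{equation}\label{eq_AB}
\nu_0=\prod_{i=1}^k\binom{n-1}{n_i},\qquad \nu_1=(n+2)\prod_{i=1}^k\binom{n-2}{n_i}.
\end{equation}
This led them to the following conjectural classification for a general $T$ with $m=n+2$ \cite[Conjectures 7.2 and 7.3]{TV}:
\begin{itemize}
\item[$i)$] if $k=2$ and $n_1,n_2\geq 2$, then $\langle Z_T\rangle=H_T$ except for the formats $(3,3,6)$, $(3,4,7)$, $(3,5,8)$;
\item[$ii)$] if $k\geq 3$, then $\langle Z_T\rangle=H_T$ except for the formats $(2,2,2,5)$, $(2,2,3,6)$, $(2,2,4,7)$;
\item[$iii)$] in these six cases $\langle Z_T\rangle$ has codimension $\nu_0-\nu_1$ in $H_T$.
\end{itemize}
We prove these statements as special cases of a single formula (see Theorems \ref{thm_defect} and \ref{thm_list}, and Corollary \ref{cor_alpha} for the maximal rank statement).

\begin{thmA}
Let $T\in \Sym^{d_1}\CC^{n_1+1}\otimes\dots\otimes\Sym^{d_k}\CC^{n_k+1}\otimes\CC^{n+2}$ be general. Let $\gamma$ and $c$ be the degree and the codimension of $X=\PP^{n_1}\times\dots\times\PP^{n_k}$ embedded by $\cO(d_1,\dots,d_k)$. Then
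\[
\codim_{H_T}\langle Z_T\rangle=\max\{0,\,2c+1-\gamma\}.
\]
In particular, the statements $i)$, $ii)$ and $iii)$ hold.
\end{thmA}

We do not work on the product of all $k+1$ projective spaces. Instead we project the singular vector tuples to $X$, where they form the zero locus of a section of another homogeneous bundle. The Koszul resolution of this locus satisfies the required vanishings in every format. For each $m\geq n+1$ it identifies the defect with a Koszul homology group of $m$ linear forms on $X$ (Proposition \ref{prop_span}). For $m=n+2$ this group is then computed by the case $j=1$ of the following result (Theorem \ref{thm_lefschetz}), whose proof adapts the argument behind Castelnuovo's bound on the genus of a curve.

\begin{thmB}
Let $A$ be a general Artinian reduction of a standard graded Cohen--Macaulay domain over $\CC$, and let $\ell\in A_1$ be general. Then $\ell^j\colon A_1\to A_{j+1}$ has maximal rank for every $j\geq1$.
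\end{thmB}

For $m\geq n+3$ we obtain the dimension of the span only in some formats (Corollary \ref{cor_stable}). On the other hand, our resolution settles the reconstruction problem for every $m\geq n+1$, and so removes the triangle inequality from the result of \cite{Tur} (Theorem \ref{thm_reconstruct}).

\begin{thmC}
Let $T\in \Sym^{d_1}\CC^{n_1+1}\otimes\dots\otimes\Sym^{d_k}\CC^{n_k+1}\otimes\CC^{m}$ be general, with $m\geq n+1$ and $d_1+\dots+d_k\geq 2$. If all singular vector tuples of $T$ are singular vector tuples of a tensor $T'$ in the same space, then $T'$ is a multiple of $T$.
\end{thmC}

The condition on the $d_i$ only excludes matrices, whose singular values can be changed without moving the singular vectors.
\medskip

Section \ref{sec_prelim} collects what we need on singular vector tuples, on cohomology and on points in uniform position. In Section \ref{sec_resolution} we construct the resolution on $X$ and compute the equations of the projected tuples. Theorem B is proved in Section \ref{sec_lefschetz}. The applications to tensors, namely Theorems A and C, are given in Section \ref{sec_applications}.

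\section{Preliminaries}\label{sec_prelim}

Here we fix the notation and recall the basic properties of singular vector tuples. We then state the two classical tools used later, Bott's formula and the Uniform Position Theorem. We work over $\CC$.

\subsection{Singular vector tuples and the critical space}

Let $k\geq1$, and let $V_1,\dots,V_k,W$ be vector spaces with non-degenerate symmetric bilinear forms $\langle\,,\rangle$, which we use to identify each space with its dual. Let $\dim V_i=n_i+1\geq2$ and $\dim W=m\geq 2$, and fix a vector $\bd=(d_1,\dots,d_k)$ of positive integers. We set
\[
X=\PP(V_1)\times\dots\times\PP(V_k),\quad n=\dim X,\quad L=\cO_X(\bd),\quad R=\bigoplus_{j\geq0}H^0(X,L^j).
\]
The dimension of $R_1$, and the codimension and degree of $X$ in the embedding given by $L$, are
\[
N=\prod_i\binom{n_i+d_i}{d_i},\qquad c=N-n-1,\qquad \gamma=\frac{n!}{n_1!\cdots n_k!}\prod_i d_i^{n_i}.
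\]

Our space of tensors is $\TT=\Sym^{d_1}V_1\otimes\dots\otimes\Sym^{d_k}V_k\otimes W=R_1\otimes W$. Given an orthonormal basis $w_1,\dots,w_m$ of $W$, we write
\[
T=\sum_{a=1}^m t_a\otimes w_a,\qquad t(x)=\sum_{a=1}^m t_a(x)w_a,\qquad T(x,y)=\langle t(x),y\rangle,
\]
where $x=(x_1,\dots,x_k)$, $x_i\in V_i$ and $y\in W$. The space $\TT$ carries the induced non-degenerate bilinear form, for which $\langle T,x_1^{d_1}\otimes\dots\otimes x_k^{d_k}\otimes y\rangle=T(x,y)$.

Let $\nabla_i$ be the gradient with respect to $x_i$. A point $(x,y)\in X\times\PP(W)$ is a \emph{singular vector tuple} of $T$ if
\begin{equation}\label{eq_def}
t(x)\in\CC y\qquad\text{and}\qquad \nabla_iT(x,y)\in\CC x_i\quad\text{for }i=1,\dots,k.
\end{equation}
We denote by $Z_T$ the set of these points, and by $\langle Z_T\rangle\subset\TT$ the vector space spanned by the corresponding tensors $x_1^{d_1}\otimes\dots\otimes x_k^{d_k}\otimes y$.

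Consider the Lie algebras $\fh_i=\fso(V_i)$, $\fh=\bigoplus_i\fh_i$ and $\fg=\fh\oplus\fso(W)$. The \emph{critical space} of $T$ is
\[
H_T=(\fg\cdot T)^\perp\subset\TT.
\]
We identify $\fh_i$ with $\wedge^2V_i$, letting $u\wedge v$ act on forms as the derivation
\begin{equation}\label{eq_action}
F\longmapsto\langle u,x_i\rangle\langle v,\nabla_iF\rangle-\langle v,x_i\rangle\langle u,\nabla_iF\rangle.
\end{equation}
Finally, put $q_i=\langle x_i,x_i\rangle$ and $q=\prod_iq_i^{d_i}\in R_2$. The $\fh_i$-invariant polynomials on $V_i$ are the polynomials in $q_i$. Hence the $\fh$-invariant elements of $R_2$ are the multiples of $q$.

For the next statement only, write $V_0=W$, $x_0=y$, $d_0=1$ and $Y=\PP(W)\times X$. Let $\be_i$ be the $i$-th unit multidegree, $\cQ_i=(V_i\otimes\cO)/\cO(-\be_i)$ the $i$-th quotient bundle, and $M=\cO_Y(1,\bd)$. The gradients of $T$ define a section of
\[
\cF=\bigoplus_{i=0}^k\cQ_i\otimes M(-\be_i),
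\]
a bundle of rank $\dim Y$, and $Z_T$ is its zero locus. The following lemma is due to Friedland and Ottaviani \cite{FO}. We include the short argument.

\begin{lemma}\label{lem_generic}
For a general $T$ the zero scheme $Z_T$ is finite and reduced, and none of the vectors $x_0,\dots,x_k$ of a singular vector tuple is isotropic.
\end{lemma}

\begin{proof}
Fix a point of $Y$. As $M$ is very ample, the gradients $(\nabla_iT)_i$ at this point range over all $(g_i)_i\in\bigoplus_i V_i$ such that $\langle g_i,x_i\rangle/d_i$ does not depend on $i$. This is a space of dimension $\dim Y+1$. Let $\iota$ be the number of isotropic vectors among the $x_i$. The subspace where $g_i\in\CC x_i$ for all $i$ has dimension $1$ if $\iota=0$, and dimension $\iota$ otherwise.

A point with $\iota\geq1$ therefore imposes $\dim Y+1-\iota$ conditions on $T$. Such points form a locus of dimension $\dim Y-\iota$, so $Z_T$ avoids them for a general $T$. On the open set where $\iota=0$ the space $\TT$ generates $\cF$, and Bertini's theorem applies.
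\end{proof}

\subsection{Cohomological tools}

\begin{remark}[Bott's formula]\label{rem_bott}
Let $0\leq s\leq l$. By \cite[Chapter I, \S1.1]{OSS}, the group $H^b(\PP^l,\Omega^s(\tau))$ is non-zero exactly in the following cases:
\[
b=0\text{ and }\tau>s;\qquad b=s\text{ and }\tau=0;\qquad b=l\text{ and }\tau<s-l.
\]
In particular, if $\tau\leq s$ then $\Omega^s(\tau)$ has no cohomology in degrees smaller than $s$. We will also use that $H^0(\PP(V_i),\Omega^1(2))=\wedge^2V_i$, that the tangent bundle $\cT$ of $\PP^l$ has only scalar endomorphisms, and that $H^0(\PP^l,\cT(-2))=0$ for $l\geq2$.

By the K\"unneth formula the powers of $L$ have cohomology only in degrees $0$ and $n$. So $R$ is a standard graded Cohen--Macaulay domain of dimension $n+1$.
\end{remark}

\begin{remark}[Sections of a resolution]\label{rem_chase}
Let $0\to\cG_n\to\dots\to\cG_1\to\cG\to0$ be an exact sequence of sheaves such that $H^b(\cG_p)=0$ whenever $p\geq2$ and $b<p$. Splitting it into short exact sequences, one finds that the kernel of $\cG_1\to\cG$ has no $H^0$ and no $H^1$. Hence $H^0(\cG_1)\to H^0(\cG)$ is an isomorphism.
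\end{remark}

\subsection{Points in uniform position}

For a finite set $\Gamma$ in a projective space, let $H_\Gamma(j)$ be the number of conditions that it imposes on forms of degree $j$.

\begin{theorem}[Uniform Position Theorem, {\cite{Har}, \cite[Chapter III, \S1]{ACGH}}]\label{thm_upp}
Let $\Gamma$ be a general hyperplane section of a non-degenerate integral complex projective curve. Then $H_{\Gamma'}(j)=\min\{|\Gamma'|,H_\Gamma(j)\}$ for every subset $\Gamma'\subset\Gamma$ and every $j\geq 0$.
\end{theorem}

\section{A resolution for the projected singular vector tuples}\label{sec_resolution}

In this section we assume that $m\geq n+1$. We describe the projection of $Z_T$ to $X$ as a zero locus, and we read its equations of low degree off the Koszul complex. The outcome is Proposition \ref{prop_span}, which translates the problem of the span into commutative algebra.

\subsection{Projecting away the last factor}

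Since $m>\dim X$, general forms $t_1,\dots,t_m$ have no common zero on $X$. Let $\cU\subset\TT$ be a dense Zariski open set on which this property and the conclusions of Lemma \ref{lem_generic} hold, and let $T\in\cU$. Imitating the passage from a matrix to its Gram matrix, we set
\[
Q=\langle t,t\rangle=t_1^2+\dots+t_m^2\in R_2.
\]
Let $\cT_i$ and $\Omega_i$ be the pullbacks to $X$ of the tangent and cotangent bundles of $\PP(V_i)$, and define
\[
\cE=\bigoplus_{i=1}^k\cE_i,\qquad \cE_i=\cQ_i\otimes L^2(-\be_i)=\cT_i(2\bd-2\be_i).
\]
This is a bundle of rank $n$. Each $P\in R_2$ gives a section $s_P$ of $\cE$, whose $i$-th component is $\nabla_iP$ modulo $x_i$. We have
\[
H^0(X,\cE^\vee(2\bd))=\bigoplus_iH^0(X,\Omega_i(2\be_i))=\fh,
\]
and by \eqref{eq_action} the contraction of $s_P$ with $\xi\in\fh$ is $\xi P$.

\begin{lemma}\label{lem_projection}
The projection to $X$ maps $Z_T$ isomorphically onto the zero scheme $Z$ of $s_Q$, with inverse $x\mapsto(x,t(x))$. In particular $Z$ is finite and reduced, and none of $Q,q_1,\dots,q_k$ vanishes at a point of $Z$.
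\end{lemma}

\begin{proof}
The map $t\colon L^{-1}\to W\otimes\cO_X$ is the inclusion of a subbundle. Thus the first condition in \eqref{eq_def} defines, as a scheme, the graph of the induced morphism $X\to\PP(W)$. On this graph $\cO_{\PP(W)}(1)$ restricts to $L$, so the other summands of $\cF$ restrict to the bundles $\cE_i$. Moreover
\[
\nabla_iT(x,y)|_{y=t(x)}=\sum_at_a(x)\nabla_it_a(x)=\tfrac12\nabla_iQ(x).
\]
This proves the first assertion. The rest follows from Lemma \ref{lem_generic}.
\end{proof}

As $Z$ has the expected codimension, the Koszul complex of $s_Q$ is a locally free resolution
\begin{equation}\label{eq_koszul}
0\to\wedge^n\cE^\vee\to\dots\to\wedge^2\cE^\vee\to\cE^\vee\to\cI_Z\to0.
\end{equation}
Its terms, twisted by a multidegree $\ba=(a_1,\dots,a_k)$, are
\begin{equation}\label{eq_terms}
(\wedge^p\cE^\vee)(\ba)=\bigoplus_{\substack{p_1+\dots+p_k=p\\0\leq p_i\leq n_i}}\Omega^{p_1}(\tau_1)\boxtimes\dots\boxtimes\Omega^{p_k}(\tau_k),\qquad\tau_i=2p_i-2pd_i+a_i.
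\end{equation}

\subsection{Equations of low degree}

The next computation follows the method of \cite{DOT}. No triangle inequality appears, because $Q$ has degree at least two in each group of variables.

\begin{proposition}\label{prop_equations}
The map $\xi\mapsto\xi Q$ is an isomorphism $\fh\to H^0(X,\cI_Z(2\bd))$. If $a_i\leq2d_i$ for all $i$ and $\ba\neq2\bd$, then $H^0(X,\cI_Z(\ba))=0$.
\end{proposition}

\begin{proof}
Assume that $a_i\leq 2d_i$ for all $i$, and let $p\geq2$. Then $p_i\leq p\leq2(p-1)$, so in \eqref{eq_terms} we have
\begin{equation}\label{eq_tau}
\tau_i\leq2p_i-2(p-1)d_i\leq p_i.
\end{equation}
By Remark \ref{rem_bott} the $i$-th factor has no cohomology in degrees smaller than $p_i$. By the K\"unneth formula, $(\wedge^p\cE^\vee)(\ba)$ has none in degrees smaller than $p$. Remark \ref{rem_chase}, applied to \eqref{eq_koszul}, shows that contraction with $s_Q$ is an isomorphism
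\[
\bigoplus_iH^0(X,\Omega_i(2\be_i+\ba-2\bd))\longrightarrow H^0(X,\cI_Z(\ba)).
\]
The left-hand side is $\fh$ if $\ba=2\bd$. Otherwise it vanishes, again by Bott's formula.
\end{proof}

\subsection{The span and Koszul homology}

The part of degree two of the Koszul complex of $t_1,\dots,t_m$ over $R$ is
\[
\wedge^2W\xrightarrow{\ \kappa\ }R_1\otimes W\xrightarrow{\ \mu\ }R_2,
\]
where $\kappa(w_a\wedge w_b)=t_a\otimes w_b-t_b\otimes w_a$ and $\mu(f\otimes w_a)=ft_a$. We write $H_1(t;R)_2$ for its middle homology.

\begin{proposition}\label{prop_span}
Let $m\geq n+1$ and $T\in\cU$. Then $\langle Z_T\rangle\subset H_T$, and
\[
\codim_{H_T}\langle Z_T\rangle=\dim H_1(t;R)_2,\qquad\dim\langle Z_T\rangle=\operatorname{rank}\mu-\dim\fh.
\]
\end{proposition}

\begin{proof}
For $S\in\TT=R_1\otimes W$ we have $S(x,t(x))=\mu(S)(x)$. By Lemma \ref{lem_projection}, $S$ is orthogonal to $\langle Z_T\rangle$ if and only if $\mu(S)$ vanishes on $Z$. By Proposition \ref{prop_equations} this means that $\mu(S)\in\fh Q$. Now $\mu(\xi T)=\frac12\xi Q$ for $\xi\in\fh$, and $\xi\mapsto\xi Q$ is injective. Therefore
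\[
\langle Z_T\rangle^\perp=\fh T\oplus\ker\mu,\qquad \dim\fh T=\dim\fh.
\]
On the other hand $\fso(W)\cdot T=\operatorname{im}\kappa$, so $H_T^\perp=\fh T\oplus\operatorname{im}\kappa$. All the assertions follow by comparing these two descriptions.
\end{proof}

\begin{remark}
For $m=n+1$ the forms $t_a$ are a regular sequence, so $H_1(t;R)=0$. This gives back the theorem of \cite{DOT} in the boundary format.
\end{remark}

\section{A Lefschetz property of Cohen--Macaulay domains}\label{sec_lefschetz}

In this section $R$ denotes an arbitrary standard graded Cohen--Macaulay domain over $\CC$, of dimension $n+1$. If $\theta_0,\dots,\theta_n\in R_1$ is a system of parameters, then $A=R/(\theta_0,\dots,\theta_n)$ is called an \emph{Artinian reduction} of $R$. The numbers $h_i=\dim A_i$ do not depend on the system of parameters. The codimension of $R$ is $c=h_1$ and its degree is $\gamma=\sum_ih_i$. We prove Theorem B in the following precise form.

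\begin{theorem}\label{thm_lefschetz}
Let $\theta_0,\dots,\theta_n,\ell\in R_1$ be general. For every $j\geq1$, the map $\ell^j\colon A_1\to A_{j+1}$ is injective or surjective, and its rank is
\[
\rho_j=\min\{c,\ \gamma-(h_0+\dots+h_j)\}.
\]
\end{theorem}

\begin{proof}
There is nothing to prove if $c=0$, so we may assume that $c\geq1$; then also $n\geq1$. Only finitely many values of $j$ matter, and we fix one. On the open set where the $\theta_i$ form a system of parameters, the rank is lower semicontinuous and is at most $\min\{h_1,h_{j+1}\}\leq\rho_j$. Both assertions will follow if we find one choice for which the rank is at least $\rho_j$.

Take $\theta_1,\dots,\theta_n$ general and let $B=R/(\theta_1,\dots,\theta_n)$. This ring is Cohen--Macaulay of dimension one. By Bertini's theorem it is the homogeneous coordinate ring of a set $\Gamma\subset\PP^c$ of $\gamma$ distinct points, which is a general hyperplane section of an integral curve. We have $H_\Gamma(j)=h_0+\dots+h_j$. After choosing affine representatives of the points, we view each $B_j$ as a subspace of $\CC^\Gamma$. For $u,\ell\in B_1$ consider
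\[
U(u,\ell)=uB_j+\ell^jB_1\subset B_{j+1}.
\]

We first estimate this space for a special $u$. Choose a subset $\Gamma_0\subset\Gamma$ of $c$ points. By Theorem \ref{thm_upp} any $c+1$ points of $\Gamma$ are linearly independent. Hence there is a form $u_0\in B_1$ which vanishes on $\Gamma_0$ and at no other point of $\Gamma$. Let $\ell_0\in B_1$ vanish nowhere on $\Gamma$. The restriction map $U(u_0,\ell_0)\to\CC^{\Gamma_0}$ is surjective, because it is already so on $\ell_0^jB_1$. Its kernel contains $u_0B_j$, and by Theorem \ref{thm_upp}
\[
\dim u_0B_j=H_{\Gamma\smallsetminus\Gamma_0}(j)=\min\{\gamma-c,H_\Gamma(j)\}.
\]
It follows that
\[
\dim U(u_0,\ell_0)\geq\min\{\gamma,\ H_\Gamma(j)+c\}.
\]

By semicontinuity the same inequality holds for a general pair $(u,\ell)$. A general $u$ vanishes nowhere on $\Gamma$. So $A=B/(u)$ is an Artinian reduction of $R$, and $\dim uB_j=H_\Gamma(j)$. The image of $\ell^j\colon A_1\to A_{j+1}$ is $U(u,\ell)/uB_j$, whose dimension is at least $\min\{\gamma-H_\Gamma(j),c\}=\rho_j$.
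\end{proof}

\begin{remark}
The resulting inequality $h_{j+1}\geq\rho_j$ is classical, and so is the use of a hyperplane through $c$ of the points. Both go back to Castelnuovo (see \cite[Chapter III, \S2]{ACGH}, and \cite{Sta} for Cohen--Macaulay domains). The point here is that the argument involves only the two forms $u_0$ and $\ell_0$. It therefore survives when the zero divisor $u_0$ is deformed to a parameter.
\end{remark}

\section{Applications to tensors}\label{sec_applications}

We return to the ring $R$ of the Segre--Veronese variety $X$. We first prove Theorem A, and then we use the resolution \eqref{eq_koszul} once more to prove Theorem C.

\subsection{The span one step beyond the boundary format}

\begin{theorem}\label{thm_defect}
If $m=n+2$ and $T\in\TT$ is general, then $\langle Z_T\rangle$ has codimension
\[
\delta=\max\{0,\,2c+1-\gamma\}
\]
in $H_T$.
\end{theorem}

\begin{proof}
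The forms $t_1,\dots,t_{n+1}$ are a regular sequence in $R$. Let $A$ be the quotient by them. The Koszul homology of $t_1,\dots,t_{n+2}$ over $R$ agrees with that of $t_{n+2}$ over $A$, so
\[
H_1(t;R)_2\cong\ker(t_{n+2}\colon A_1\to A_2).
\]
By Theorem \ref{thm_lefschetz} this kernel has dimension $c-\min\{c,\gamma-1-c\}=\delta$. We conclude by Proposition \ref{prop_span}.
\end{proof}

For instance, in $\Sym^d\CC^3\otimes\CC^4$ the defect is $3d-3$. For tensors without symmetries we obtain the list predicted in \cite{TV}.

\begin{theorem}\label{thm_list}
Let $k\geq2$, $d_1=\dots=d_k=1$ and $m=n+2$. Up to the order of the first $k$ factors, the formats with $\delta>0$ are those in the following table, where $b\geq1$ and $\nu_0,\nu_1$ are as in \eqref{eq_AB}.
\[
\begin{array}{c|ccc|cc}
\text{format}&c&\gamma&\delta&\nu_0&\nu_1\\\hline
(2,b+1,b+3)&b&b+1&b&b&0\\
(3,3,6)&4&6&3&9&6\\
(3,4,7)&6&10&3&24&21\\
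(3,5,8)&8&15&2&50&48\\
(2,2,2,5)&4&6&3&8&5\\
(2,2,3,6)&7&12&3&27&24\\
(2,2,4,7)&10&20&1&64&63
\end{array}
\]
In each row $\delta=\nu_0-\nu_1$. Hence Conjectures 7.2 and 7.3 of \cite{TV} hold.
\end{theorem}

\begin{proof}
The entries are obtained by substitution. We have to show that $\gamma\geq2c+1$ in all other cases. Allow some $n_i$ to be zero, which does not affect $N$, $c$ or $\gamma$. Up to order, every sequence $(n_1,\dots,n_k)$ not covered by the table is obtained from one of the following five by appending zeros and increasing entries.
\[
\begin{array}{c|ccccc}
(n_1,\dots,n_k)&(2,5)&(3,3)&(1,1,4)&(1,2,2)&(1,1,1,1)\\\hline
\gamma&21&20&30&30&24\\
2c+1&21&19&27&25&23\\
N&18&16&20&18&16
\end{array}
\]
These five sequences satisfy
\begin{equation}\label{eq_invariant}
\gamma\geq2c+1,\qquad\gamma\geq N,\qquad n-n_i\geq2\ \text{ for all }i.
\end{equation}
It is enough to check that \eqref{eq_invariant} is preserved when one entry $n_i\geq0$ is increased by one. This is clear for the last condition. Denoting the new invariants by $N',c',\gamma'$, we have
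\[
N'-N=\frac{N}{n_i+1},\qquad c'-c=N'-N-1,\qquad\gamma'-\gamma=\frac{(n-n_i)\gamma}{n_i+1}\geq2(N'-N).
\]
So the first two conditions are preserved as well.
\end{proof}

The first row of the table is not part of the conjectures and is included for completeness. We also obtain the rank predicted in \cite[Conjecture 7.1]{TV}, in the following form.

\begin{corollary}\label{cor_alpha}
Under the hypotheses of Theorem \ref{thm_list}, let $T$ be general. The multiplication map
\[
\alpha=(t_1,\dots,t_{n+2})\colon H^n(X,L^{-n})\longrightarrow H^n(X,L^{1-n})\otimes W
\]
goes from a space of dimension $\nu_0$ to a space of dimension $\nu_1$. Its kernel has dimension $\codim_{H_T}\langle Z_T\rangle$, and its rank is $\min\{\nu_0,\nu_1\}$.
\end{corollary}

\begin{proof}
The dimensions are given by the K\"unneth formula. The module $\bigoplus_jH^n(X,L^j)$ is the top local cohomology of the Cohen--Macaulay ring $R$. So its submodule annihilated by $t_1,\dots,t_{n+1}$ is isomorphic to $A(n+1)$, where $A=R/(t_1,\dots,t_{n+1})$. Thus $\ker\alpha\cong\ker(t_{n+2}\colon A_1\to A_2)$, which has dimension $\delta$. If $\delta=0$, then $\alpha$ is injective. Otherwise $\delta=\nu_0-\nu_1$ by Theorem \ref{thm_list}, and $\alpha$ is surjective.
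\end{proof}

The stabilisation of the span as $m$ grows was first considered in \cite{ST}. We can now say exactly when it has taken place by $m=n+2$. Here $k$ and $\bd$ are arbitrary again, and $h_2=\dim R_2-(n+1)N+\binom{n+1}{2}$.

\begin{corollary}\label{cor_stable}
The dimension of $\langle Z_T\rangle$ for a general $T$ is the same for all $m\geq n+2$ if and only if $h_2\leq c$. In this case it is equal to
\[
\prod_{i=1}^k\binom{n_i+2d_i}{n_i}-\sum_{i=1}^k\binom{n_i+1}{2}.
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop_span} the dimension is $\operatorname{rank}\mu-\dim\fh$. The generic rank of $\mu$ is non-decreasing in $m$, and $\mu$ is surjective for $m\geq N$. By Theorem \ref{thm_lefschetz}, it is surjective for $m=n+2$ if and only if $h_2\leq c$.
\end{proof}

\subsection{Recovering a tensor from its singular vector tuples}

From now on $m\geq n+1$ is arbitrary and $d_1+\dots+d_k\geq2$. We start by finding all forms $P\in R_2$ such that $s_P$ vanishes on $Z$. When $Q$ is a general element of $R_2$, this question is answered in \cite{Tur}. Our $Q$ is only a general sum of $m$ squares, so we give a proof that covers this case.

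\begin{lemma}\label{lem_same_critical}
Let $T$ be general and let $P\in R_2$. If $s_P$ vanishes on $Z$, then $P$ is a linear combination of $Q$ and $q$.
\end{lemma}

\begin{proof}
Notice that $\xi P$ vanishes on $Z$ for all $\xi\in\fh$. We have to find $\lambda\in\CC$ such that $P-\lambda Q$ is $\fh$-invariant.

\emph{Case 1: $n_j\geq2$ for some $j$.} We claim that
\begin{equation}\label{eq_claim}
H^b(X,\cE_j\otimes\wedge^p\cE^\vee)=0\qquad\text{for }p\geq2\text{ and }b<p.
\end{equation}
This bundle is obtained from \eqref{eq_terms}, with $\ba=2\bd$, by tensoring the $j$-th factor of each summand with $\cT(-2)$. Fix a summand. By \eqref{eq_tau}, for $i\neq j$ the $i$-th factor has no cohomology in degrees smaller than $p_i$. Write $s=p_j$ and $\tau=\tau_j=2s-2(p-1)d_j$, so that $\tau\leq s$. The $j$-th factor $\cG=\cT\otimes\Omega^s(\tau-2)$ fits in the twisted Euler sequence
\[
0\to\Omega^s(\tau-2)\to V_j\otimes\Omega^s(\tau-1)\to\cG\to0.
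\]
By Bott's formula $H^b(\cG)=0$ for $b<s-1$, and $H^{s-1}(\cG)=0$ unless $\tau=2$ or $s=n_j$. If $s=n_j$, then $H^{s-1}(\cG)$ is Serre dual to $H^1(\Omega^1(2-\tau))$, which again vanishes unless $\tau=2$, because $n_j\geq2$. This proves the claim for the summands with $\tau\neq2$.

If $\tau=2$, then $s=p$ and $d_j=1$. Since $d_1+\dots+d_k\geq2$, there is an index $i\neq j$. For it $p_i=0$, and the $i$-th factor $\cO(-2(p-1)d_i)$ has no sections. So the summand has no cohomology in degrees smaller than $(s-1)+1=p$, and \eqref{eq_claim} is proved.

By Remark \ref{rem_chase}, every section of $\cE_j\otimes\cI_Z$ is the image of $s_Q$ under a morphism $\cE\to\cE_j$. By Remark \ref{rem_bott} we have $\Hom(\cE_j,\cE_j)=\CC$, and $\Hom(\cE_i,\cE_j)=0$ for $i\neq j$. Therefore the $j$-th component of $s_{P-\lambda Q}$ vanishes for some $\lambda\in\CC$. This means that $P-\lambda Q$ is $\fh_j$-invariant, so
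\[
P-\lambda Q=q_j^{d_j}F,\qquad\text{with $F$ of multidegree }2\bd-2d_j\be_j.
\]
For $\xi\in\fh$ the form $q_j^{d_j}\,\xi F=\xi P-\lambda\xi Q$ vanishes on $Z$. By Lemma \ref{lem_projection} so does $\xi F$, and then $\xi F=0$ by Proposition \ref{prop_equations}. Hence $P-\lambda Q$ is $\fh$-invariant.

\emph{Case 2: $n_i=1$ for all $i$.} Now $\fh$ is abelian, with a basis of elements $\xi_i\in\fh_i$. By Proposition \ref{prop_equations} there are $\eta_i\in\fh$ with $\xi_iP=\eta_iQ$. If $k=1$, then $\eta_1=\lambda\xi_1$ and we are done. Suppose that $k\geq 2$. From $\xi_i\xi_jP=\xi_j\xi_iP$ we see that $\xi_i\eta_j-\xi_j\eta_i\in\Sym^2\fh$ annihilates $Q$.

In isotropic coordinates on the $V_i$, the monomials of $R_2$ are weight vectors for $\fh$. Their weights are distinct and form a grid with $2d_i+1\geq3$ values in the $i$-th direction. Each of these monomials is a product of two monomials of $R_1$, so it occurs in $Q$ for a general $T$. Thus the quadratic polynomial $\xi_i\eta_j-\xi_j\eta_i$ on $\fh^\vee$ vanishes on the whole grid, and so it is zero. By unique factorisation there is a single $\lambda\in\CC$ with $\eta_i=\lambda\xi_i$ for all $i$. Hence $P-\lambda Q$ is $\fh$-invariant.
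\end{proof}

The values of $\sigma=Q/q$ on $Z$ are the squares of the singular values of $T$.

\begin{lemma}\label{lem_three}
For a general $T$, the function $\sigma$ takes at least three values on $Z$.
\end{lemma}

\begin{proof}
The bundle $\cE^\vee(2\bd)$ is generated by $\fh$, so the forms $\xi Q$ generate $\cI_Z$. On the open set $\{q\neq0\}$ the vector fields in $\fh$ generate the tangent bundle, and $\xi\sigma=\xi Q/q$. So for $T\in\cU$ the scheme $Z$ is the critical scheme of $\sigma$, and all critical points are non-degenerate. These schemes form a finite \'etale family over $\cU$, and the number of critical values is lower semicontinuous. It is thus enough to find one $T\in\cU$ with three critical values.

Suppose that $n\geq2$. Fix orthonormal bases of all the spaces. Real tensors are Zariski dense, so we can take a real $T\in\cU$. Then $\sigma$ is a Morse function on $X(\RR)=\prod_i\RR\PP^{n_i}$. Since $H_1(X(\RR),\ZZ/2)\neq0$, the Morse inequalities provide a critical point of index one. It is not a local extremum, so its value lies strictly between the minimum and the maximum of $\sigma$ on $X(\RR)$.

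Suppose that $n=1$, so that $k=1$ and $d=d_1\geq2$. Every binary form of degree $2d$ is a product of two forms of degree $d$, hence a sum of two squares. So we can choose $T$ with $\sigma(\cos\varphi,\sin\varphi)=\cos(2d\varphi)+\varepsilon\cos(2\varphi)$. For small $\varepsilon>0$ this function has non-degenerate critical points near $\varphi=0$, $\pi/d$ and $\pi/(2d)$. Their values are
\[
1+\varepsilon,\qquad1+\varepsilon\cos(2\pi/d)+O(\varepsilon^2),\qquad-1+O(\varepsilon),
\]
and they are distinct. Three such points persist for all tensors in a Euclidean neighbourhood of $T$, and this neighbourhood meets $\cU$.
\end{proof}

\begin{theorem}\label{thm_reconstruct}
Let $m\geq n+1$ and $d_1+\dots+d_k\geq2$, and let $T\in\TT$ be general. If $T'\in\TT$ satisfies $Z_T\subset Z_{T'}$, then $T'\in\CC T$.
\end{theorem}

\begin{proof}
Let $t'$ be associated with $T'$ as $t$ is with $T$. For each $x\in Z$ the point $(x,t(x))$ satisfies \eqref{eq_def} for both tensors. In particular $t'(x)=f(x)t(x)$ for a function $f\colon Z\to\CC$. Consider the forms $P=\langle t,t'\rangle$ and $P'=\langle t',t'\rangle$ in $R_2$. For $x\in Z$ and $y=t(x)$ we have
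\[
\nabla_iP(x)=\nabla_iT'(x,y)+f(x)\nabla_iT(x,y),\qquad\nabla_iP'(x)=2f(x)\nabla_iT'(x,y),
\]
and both vectors lie in $\CC x_i$. By Lemma \ref{lem_same_critical} there are constants $\lambda,\beta,\lambda',\beta'$ such that
\[
P=\lambda Q+\beta q,\qquad P'=\lambda'Q+\beta'q.
\]

On $Z$ we have $P=fQ$ and $P'=f^2Q$, hence $P^2=QP'$. Dividing by $q^2$ we obtain
\[
(\lambda\sigma+\beta)^2=\sigma(\lambda'\sigma+\beta')\qquad\text{on }Z.
\]
By Lemma \ref{lem_three} this is an identity of polynomials in $\sigma$, and the constant term gives $\beta=0$. Since $Q$ has no zero on $Z$, the function $f$ is constant and equal to $\lambda$. Thus all components of $t'-\lambda t$ belong to $H^0(X,\cI_Z(\bd))$. This space is zero by Proposition \ref{prop_equations}, so $T'=\lambda T$.
\end{proof}

\begin{remark}
Together with the case $m\leq n+1$ treated in \cite{Tur}, Theorem \ref{thm_reconstruct} shows that a general element of any tensor product of at least three spaces, each of dimension at least two, is determined up to a scalar by its singular vector tuples.
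\end{remark}

\end{document}
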